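\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
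\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title[$a$-numbers in cyclotomic towers]
{Asymptotic growth of $a$-numbers in cyclotomic towers of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a ramified $\Z_p$-tower of curves in characteristic $p$ with stable monodromy, the $a$-number is expected to be asymptotic to a fixed proportion of the genus.
We determine its order of growth in the cyclotomic towers of Carlitz and Hayes: it is $g/\sqrt{\log g}$, where $g$ is the genus.
In characteristic two we also find the leading coefficient.
The proof rests on a bound for arbitrary covers, which also yields a necessary and sufficient condition for the $a$-number to be $o(g)$ in a Galois tower.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
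%%%%%%%%%%%%%%%%%%%%%%

\subsection{$a$-numbers in $\Z_p$-towers}\label{ss:intro_1}

Let $k$ be an algebraically closed field of characteristic $p > 0$.
All curves are smooth, projective and connected over $k$.
The {\it $a$-number} $a(Y)$ of a curve $Y$ is the dimension of the kernel of the Cartier operator $\cC$ on $H^0(Y, \Omega_Y)$.
It lies between $0$ and the genus $g(Y)$.

For a Galois cover of $p$-power degree, the genus and the $p$-rank are given by the formulas of Riemann--Hurwitz and Deuring--Shafarevich.
The $a$-number, on the other hand, is not determined by the base and the ramification.
Booher--Cais \cite{BC20} bounded it from both sides for covers of degree $p$, and drew attention to how little is known for covers with a general $p$-group.
Cais--Ulmer \cite{CU26} showed that their lower bound is sharp over ordinary curves, and Dang--Groen \cite{DG23} treated certain cyclic covers of degree $p^2$.

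In \cite{BC23}, Booher--Cais proposed an Iwasawa theory for $a$-numbers.
For a totally ramified $\Z_p$-tower $\{Y_n\}_{n \geq 0}$ with stable monodromy, they conjectured that $a(Y_n)$ is eventually a polynomial in $p^n$ and that
\begin{equation}\label{eq:BC}
\lim_{n \to \infty} \frac{a(Y_n)}{g(Y_n)} = \frac{p-1}{2p}.
\end{equation}
Booher--Cais--Kramer-Miller--Upton \cite{BCKU24} proved \eqref{eq:BC} for a class of towers over the projective line with one branch point.

\subsection{Cyclotomic towers}\label{ss:intro_2}

The geometric counterpart of the tower $\{\mathbb{Q}(\mu_{p^n})\}_n$ is obtained from the torsion of a Drinfeld module of rank one.
Its Galois group contains a product of infinitely many copies of $\Z_p$, so it lies outside the scope of the works above.
We use the following definition.

Let $K$ be a global function field with constant field $\F_q$, where $q = p^h$.
Let $P$ be a place of $K$ of degree $d$, and put $Q = q^d$.
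We write $\cO_P \subset K_P$ for the completions and $U_P^{(n)} \subset \cO_P^{\times}$ for the group of units congruent to $1$ modulo $P^n$.

\begin{defn}\label{defn:cyc}
A tower $K_1 \subset K_2 \subset \cdots$ of finite abelian extensions of $K$ is {\it $P$-cyclotomic} if the following hold for all $n \geq 1$.
\begin{itemize}
\item[(i)]
The reciprocity map $\cO_P^{\times} \to \Gal(K_n/K)$ has kernel $U_P^{(n)}$.
\item[(ii)]
The extension $K_n/K_1$ is totally ramified above $P$ and unramified elsewhere.
\end{itemize}
\end{defn}

The basic example is $K = \F_q(t)$ and $K_n = K(C[P^n])$, where $C$ is the Carlitz module and $P$ is a finite place \cite{Hay74}.
For general $K$, one can take the narrow ray class fields modulo $P^n$ with respect to a place $\infty \neq P$ \cite{Hay92}.

Put $k = \ol{\F}_q$, and let $X$ and $X_n$ be the curves with function fields $Kk$ and $K_n k$.
The degree of $X_n \to X$ is $N_n = N_1 Q^{n-1}$, and we have
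\[
g(X_n) = \left( \frac{dn}{2} + O(1) \right) N_n
\]
(see \S \ref{ss:LT}).
By the Deuring--Shafarevich formula, the $p$-rank of $X_n$ is $O(N_n)$.
Thus $\cC$ is nilpotent on almost all of $H^0(X_n, \Omega_{X_n})$.

The class groups in these towers have been studied extensively; see Thakur \cite{Tha94}, and Angl\`{e}s--Bandini--Bars--Longhi \cite{ABBL20} and Bley--Popescu \cite{BP} for the main conjectures.
The growth of $a(X_n)$, however, has not been determined.
Applied layer by layer, the bounds of \cite{BC20} leave open every order of magnitude between $N_n$ and $n N_n$.
As far as we know, it has not even been decided whether $a(X_n)/g(X_n)$ stays away from zero, as \eqref{eq:BC} would suggest.

\subsection{Main theorems}\label{ss:intro_3}

Our first result determines the order of growth.
The implied constants in it are independent of $n$.

\begin{thm}\label{thm:main}
For every $P$-cyclotomic tower, the following hold.
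\begin{itemize}
\item[(1)]
We have
\[
\sqrt{\frac{(p+1) d n}{24 \pi (p-1) h}} - O(1)
\leq \frac{a(X_n)}{N_n}
\leq (p-1) d \sqrt{\frac{n}{8 \pi}} + O(1).
\]
In particular, $a(X_n) \asymp \sqrt{n}\, Q^n \asymp g(X_n)/\sqrt{\log g(X_n)}$ as $n \to \infty$.
\item[(2)]
If $p = 2$, then
\[
\frac{a(X_n)}{N_n} = \sqrt{\frac{(q+1) d n}{24 \pi (q-1)}} + O(1).
\]
\end{itemize}
\end{thm}

Because of the factor $\sqrt{n}$, no polynomial in $p^n$ and $n$ agrees with $a(X_n)$ for infinitely many $n$.
So neither part of the Booher--Cais conjecture carries over to cyclotomic towers.
For fixed $j \geq 1$, the higher $a$-number $\dim \Ker \cC^j$ lies between $a(X_n)$ and $j\, a(X_n)$, and therefore has the same order of growth.
For odd $p$, we obtain only the order of growth; we do not prove that $a(X_n)/(\sqrt{n} N_n)$ converges.

The upper bound is a special case of an inequality for arbitrary covers.

\begin{thm}\label{thm:l2}
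Let $Y_m \to Y_{m-1} \to \dots \to Y_0$ be finite separable morphisms of curves, and let $N$ be the degree of $Y_m \to Y_0$.
Put
\[
\gamma_i = \frac{g(Y_i) - 1}{\deg(Y_i \to Y_0)},
\qquad
\Delta_i = \gamma_i - \gamma_{i-1} \geq 0.
\]
Then we have
\[
a(Y_m) \leq (p-1) N \left( g(Y_0) + \frac{1}{2} \sqrt{\Delta_1^2 + \dots + \Delta_m^2} \right).
\]
\end{thm}

For comparison, we have $g(Y_m) - 1 = N (g(Y_0) - 1 + \Delta_1 + \dots + \Delta_m)$.
So the genus is governed by the $\ell^1$-norm of $(\Delta_i)_i$, while the $a$-number is bounded by its $\ell^2$-norm.
Theorem \ref{thm:main} shows that the $\ell^2$-norm cannot be replaced by the $\ell^s$-norm for any $s > 2$.

Together with a general lower bound, Theorem \ref{thm:l2} gives the following criterion.

\begin{cor}\label{cor:crit}
Let $Y_0 \leftarrow Y_1 \leftarrow Y_2 \leftarrow \cdots$ be a tower of Galois covers of $Y_0$, unramified outside a fixed finite set.
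Define $\gamma_n$ as in Theorem \ref{thm:l2}.
Suppose that the degrees of $Y_n \to Y_{n-1}$ are bounded and that $\gamma_n \to \infty$.
Then $a(Y_n)/g(Y_n) \to 0$ if and only if $\gamma_{n+1}/\gamma_n \to 1$.
\end{cor}

We also show that \eqref{eq:BC} fails for the simplest $\Z_p^r$-towers once $r$ is large (Proposition \ref{prop:rank}).

\subsection{Strategy of the proof}\label{ss:prf_outline}

The $a$-number of $Y$ is the dimension of the space of sections of the bundle $B_Y$ of locally exact differentials.
As in \cite{BC20}, we push this bundle down to the base.
By a theorem of Raynaud \cite{Ray82}, $B_Y$ is semistable with Euler characteristic zero.
The direct image along $Y_i \to Y_{i-1}$ spreads the normalized Harder--Narasimhan slopes by at most $\Delta_i$ and preserves their mean.
The final slopes are therefore dominated by a random walk with steps $\pm \Delta_i$, and this gives Theorem \ref{thm:l2}.
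The argument is analogous to the martingale method of Maurey and Schechtman for concentration along a chain of subgroups \cite[\S 7]{MS86}.

For the lower bound, we show that a Frobenius-stable subbundle of large slope in the direct image of $\cO_Y$ produces many regular exact differentials.
For covers of degree $p$, a similar role is played in \cite{BC20} by the filtration by the degree in an Artin--Schreier generator.
In a cyclotomic tower, we obtain such subbundles by Galois descent from the polynomial functions of bounded degree on $U_P^{(1)}/U_P^{(n)}$.
Lubin--Tate theory expresses their degrees through sums of digits, to which the central limit theorem applies.

\subsection{Structure of this paper}\label{ss:structure}

In \S \ref{sec:pre}, we recall the bundle $B_Y$ and set up notation for slopes.
In \S \ref{sec:cover}, we prove the upper and lower bounds for general covers.
In \S \ref{sec:cyc}, we prove Theorem \ref{thm:main}.
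In \S \ref{sec:other}, we treat other towers.
The standard facts on slopes that we need are proved in \S \ref{sec:HN}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Exact differentials and slopes}\label{sec:pre}
%%%%%%%%%%%%%%%%%%%%%%

We write $\chi$ for the Euler characteristic of a coherent sheaf, and $\mu(V) = \deg V/\rank V$ for the slope of a nonzero vector bundle.
For $x \in \R$, we put $x^+ = \max\{x, 0\}$.

\subsection{The bundle of exact differentials}\label{ss:B}

Let $Y$ be a curve and $F$ its absolute Frobenius.
The Cartier operator is a surjection $\cC: F_* \Omega_Y \to \Omega_Y$, whose kernel $B_Y$ is the sheaf of locally exact differentials.
Hence $B_Y$ is a vector bundle with
\[
\rank B_Y = p - 1, \qquad \chi(B_Y) = 0, \qquad h^0(B_Y) = a(Y).
\]

\begin{thm}[{Raynaud \cite[Th\'{e}or\`{e}me 4.1.1]{Ray82}}]\label{thm:Ray}
There is a line bundle $L$ of degree zero on $Y$ such that $H^0(Y, B_Y \otimes L) = 0$.
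\end{thm}

Every subsheaf $W \subset B_Y$ therefore satisfies $\chi(W) = \chi(W \otimes L) \leq 0$.
In other words, $B_Y$ is semistable.

\subsection{Slope distributions}\label{ss:slope}

Fix a base curve $Y_0$.
For a finite separable morphism $Y \to Y_0$ of degree $N_Y$, put $\gamma_Y = (g(Y) - 1)/N_Y$.

\begin{defn}\label{defn:xi}
For a nonzero vector bundle $V$ on $Y$, we set
\[
\nu(V) = \frac{\chi(V)}{N_Y \rank V} = \frac{\mu(V)}{N_Y} - \gamma_Y.
\]
Let $V_1, \dots, V_l$ be the graded pieces of the Harder--Narasimhan filtration of $V$.
We write $\xi(V)$ for a random variable that takes the value $\nu(V_j)$ with probability $\rank V_j/\rank V$.
\end{defn}

The expectation $\bE\, \xi(V)$ equals $\nu(V)$.
If $f: Y \to Z$ is a morphism of finite separable covers of $Y_0$, then $\nu(f_* V) = \nu(V)$.

\begin{lem}\label{lem:HN}
The following hold.
\begin{itemize}
\item[(1)]
Suppose that $V$ has a filtration whose graded pieces are nonzero vector bundles $V'_1, \dots, V'_l$.
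Then, for every convex function $\varphi: \R \to \R$, we have
\[
\bE\, \varphi(\xi(V)) \leq \sum_{j=1}^l \frac{\rank V'_j}{\rank V}\, \bE\, \varphi(\xi(V'_j)).
\]
\item[(2)]
For a nonzero vector bundle $V$ on $Y_0$, we have
\[
\rank V \cdot \bE\, \xi(V)^+ = \max_{W \subset V} \chi(W)
\leq h^0(V) \leq \rank V \cdot \left( \bE\, \xi(V)^+ + g(Y_0) \right).
\]
\item[(3)]
Pullback by a finite separable morphism preserves semistability.
\end{itemize}
\end{lem}

The proof is given in \S \ref{sec:HN}.

%%%%%%%%%%%%%%%%%%%%%%
\section{$a$-numbers of covers}\label{sec:cover}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The upper bound}\label{ss:upper}

By a {\it random sign}, we mean a random variable that takes each of the values $\pm 1$ with probability $1/2$ and is independent of all the other variables in use.

\begin{prop}\label{prop:step}
Let $f: Y \to Z$ be a morphism of finite separable covers of $Y_0$, and put $\Delta = \gamma_Y - \gamma_Z$.
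Let $V$ be a nonzero vector bundle on $Y$ and $\eps$ a random sign.
Then, for every convex function $\varphi$, we have
\[
\bE\, \varphi(\xi(f_* V)) \leq \bE\, \varphi(\xi(V) + \eps \Delta).
\]
\end{prop}

\begin{proof}
The functor $f_*$ is exact.
Applying Lemma \ref{lem:HN}(1) to the direct image of the Harder--Narasimhan filtration of $V$, we may assume that $V$ is semistable.
Put $\nu = \nu(V)$.

Let $W \subset f_* V$ be the first step of the Harder--Narasimhan filtration.
By adjunction, there is a nonzero map $f^* W \to V$.
Since $f^* W$ is semistable by Lemma \ref{lem:HN}(3), we get $\deg(f) \mu(W) \leq \mu(V)$.
Hence
\[
\nu(W) = \frac{\mu(W)}{N_Z} - \gamma_Z \leq \frac{\mu(V)}{N_Y} - \gamma_Z = \nu + \Delta,
\]
so all values of $\xi(f_* V)$ are at most $\nu + \Delta$.

By duality for finite morphisms, we have $f_*(V^{\vee} \otimes \Omega_Y) \simeq (f_* V)^{\vee} \otimes \Omega_Z$.
Passing from a bundle to its Serre dual changes the sign of $\xi$.
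So the same argument, applied to $V^{\vee} \otimes \Omega_Y$, shows that all values of $\xi(f_* V)$ are at least $\nu - \Delta$.

On the interval $[\nu - \Delta, \nu + \Delta]$, the graph of $\varphi$ lies below its chord.
Since $\xi(f_* V)$ has mean $\nu$, we conclude that
\[
\bE\, \varphi(\xi(f_* V)) \leq \frac{\varphi(\nu - \Delta) + \varphi(\nu + \Delta)}{2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:l2}]
The inequalities $\Delta_i \geq 0$ follow from the Riemann--Hurwitz formula.
Let $\eps_1, \dots, \eps_m$ be random signs, and define convex functions
\[
\varphi_i(x) = \bE\, (x + \eps_1 \Delta_1 + \dots + \eps_i \Delta_i)^+
\qquad (0 \leq i \leq m).
\]
Let $V_i$ be the direct image of $B_{Y_m}$ on $Y_i$.
Proposition \ref{prop:step} gives
\[
\bE\, \varphi_{i-1}(\xi(V_{i-1})) \leq \bE\, \varphi_i(\xi(V_i))
\qquad (1 \leq i \leq m).
\]
By Theorem \ref{thm:Ray}, we have $\xi(V_m) = 0$, and hence $\bE\, \xi(V_0)^+ \leq \varphi_m(0)$.
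The bundle $V_0$ has rank $(p-1) N$ and satisfies $h^0(V_0) = a(Y_m)$.
Therefore Lemma \ref{lem:HN}(2) shows that
\begin{equation}\label{eq:walk}
a(Y_m) \leq (p-1) N \left( g(Y_0) + \bE\, (\eps_1 \Delta_1 + \dots + \eps_m \Delta_m)^+ \right).
\end{equation}
The sum $T = \sum_i \eps_i \Delta_i$ has mean zero and variance $\sum_i \Delta_i^2$.
The theorem now follows from $\bE\, T^+ = \frac{1}{2} \bE\, |T| \leq \frac{1}{2} (\bE\, T^2)^{1/2}$.
\end{proof}

\subsection{The lower bound}\label{ss:lower}

Fix a curve $Z$ and a finite set $S$ of points of $Z$.
Let $f: Y \to Z$ be a Galois cover of degree $N$ that is unramified outside $S$.
We put
\[
\gamma = \frac{g(Y) - 1}{N}, \qquad \cE = f_* \cO_Y.
\]
In this subsection, the implied constants depend only on $p$, $Z$ and $S$.

\begin{defn}\label{defn:ex}
For a $k(Z)$-subspace $U \subset k(Y)$, let $\cE_U \subset \cE$ be the subbundle with generic fiber $U$.
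We define the {\it excess} of $U$ by
\[
\ex(U) = \deg \cE_U + \gamma \dim U.
\]
We say that $U$ is {\it Frobenius-stable} if $u^p \in U$ for all $u \in U$.
\end{defn}

\begin{prop}\label{prop:lower}
The following hold.
\begin{itemize}
\item[(1)]
If $U$ is Frobenius-stable, then $a(Y) \geq \ex(U) - O(N)$.
\item[(2)]
If $p = 2$, then $a(Y) = \max_U \ex(U) + O(N)$, where $U$ runs over all $k(Z)$-subspaces of $k(Y)$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a separating element $x \in k(Z)$, and enlarge $S$ so that it contains the support of the divisor of $dx$ on $Z$.
The divisor $D$ of $dx$ on $Y$ is Galois-stable and supported above $S$.
For $z \in S$, let $e_z$ be the ramification index and $\kappa_z$ the multiplicity of $D$ at the points above $z$.
Then
\[
\sum_{z \in S} \frac{\kappa_z}{e_z} = 2 \gamma,
\qquad
\frac{\kappa_z}{e_z} \geq \ord_z(dx).
\]
We define two divisors on $Z$ by
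\[
E_- = \sum_{z \in S} \left\lfloor \frac{\kappa_z}{p e_z} \right\rfloor [z],
\qquad
E_+ = \sum_{z \in S} \left( \left\lfloor \frac{\kappa_z}{p e_z} \right\rfloor + 1 \right)^{\!+} [z].
\]
They satisfy
\begin{equation}\label{eq:degE}
\deg E_{\pm} = \frac{2 \gamma}{p} + O(1).
\end{equation}
Moreover, we have $p f^* E_- \leq D$, and the multiplicity of $p f^* E_+$ at a point above $z \in S$ is at least $(\kappa_z + 1)^+$.

(1)
Put $r = \dim U$.
As $k(Y)/k(Z)$ is separable, the $p$-th powers of a basis of $U$ are linearly independent over $k(Z)$, so they form a basis of $U$ again.
It follows that every element of $U dx$ is uniquely of the form
\[
\omega = \sum_{i=0}^{p-1} u_i^p x^i dx, \qquad u_i \in U.
\]
Let $\Omega_U \subset f_* \Omega_Y$ be the subbundle with generic fiber $U dx$.
For $0 \leq j \leq p$, let $\cW_j \subset F_* \Omega_U$ be the $\cO_Z$-submodule of forms with $u_i = 0$ for all $i \geq j$.
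For $j \geq 1$, the map $\omega \mapsto u_{j-1}$ identifies $\cW_j/\cW_{j-1}$ with a coherent subsheaf $\Lambda_j$ of rank $r$ of the constant sheaf $U$.
We put
\[
y_j = \chi(\Lambda_j), \qquad y = y_1 + \dots + y_{p-1}, \qquad b = \frac{2 \gamma r}{p}.
\]
The sections of $\cW_{p-1}$ are regular and exact, so
\[
a(Y) \geq h^0(\cW_{p-1}) \geq y.
\]

Since $p f^* E_- \leq D$, we have $\cE_U(E_-) \subset \Lambda_1$ and $\cE_U(p E_-)\, dx \subset \Omega_U$.
We also have $y + y_p = \chi(\Omega_U)$ and $\chi(\cE_U) = \ex(U) - pb/2 + O(N)$.
By \eqref{eq:degE}, it follows that
\begin{equation}\label{eq:ends}
y_1 \geq \ex(U) - \frac{p-2}{2}\, b - O(N),
\qquad
y + y_p \geq \ex(U) + \frac{p}{2}\, b - O(N).
\end{equation}

Next we claim that $\Lambda_{j+1} \subset \Lambda_j(E_+)$ for $1 \leq j \leq p-1$.
Let $z$ be a point of $Z$, let $t$ be a local equation of $E_+$ at $z$, and let $\omega = v\, dx$ be a germ of $\cW_{j+1}$ at $z$.
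If $z \notin S$, then $v$ and $dv$ are regular above $z$.
If $z \in S$, then $v$ has order at least $-\kappa_z$ above $z$, so the poles of $dv$ there have order at most $(\kappa_z + 1)^+$.
In both cases, the form
\[
t^p dv = \sum_{i=1}^{j} (i t u_i)^p x^{i-1} dx
\]
is regular above $z$, so it is a germ of $\cW_j$.
Its image in $\Lambda_j$ is $j t u_j$, and $j$ is invertible in $k$.
This proves the claim.

The claim and \eqref{eq:degE} give $y_{j+1} \leq y_j + b + O(N)$, and hence $y_p \leq y_j + (p-j) b + O(N)$.
Summing over $2 \leq j \leq p-1$, which is an empty range if $p = 2$, we obtain
\[
(p-2) y_p \leq y - y_1 + \frac{(p-1)(p-2)}{2}\, b + O(N).
\]
We rearrange this inequality and use \eqref{eq:ends}:
\begin{align*}
(p-1) y
& \geq (p-2)(y + y_p) + y_1 - \frac{(p-1)(p-2)}{2}\, b - O(N)\\
& \geq (p-1) \ex(U) + \frac{p-2}{2} \bigl( p - 1 - (p-1) \bigr) b - O(N).
\end{align*}
The coefficient of $b$ vanishes, so $y \geq \ex(U) - O(N)$.

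(2)
In characteristic two, the exact differentials are the forms $u^2 dx$ with $u \in k(Y)$.
Hence $B_Y$ is the sheaf of functions $u$ with $2 \dv(u) + D \geq 0$.
This is the canonical theta characteristic of St\"{o}hr--Voloch \cite{SV87}; see \cite{ATV26} for recent computations of $a$-numbers in characteristic two through Riemann--Roch spaces.
We obtain
\[
\cE(E_-) \subset f_* B_Y \subset \cE(E_+).
\]
By Lemma \ref{lem:HN}(2) with base $Z$, and by \eqref{eq:degE}, we have
\[
h^0(\cE(E_{\pm})) = \max_U \chi(\cE_U(E_{\pm})) + O(N) = \max_U \ex(U) + O(N). \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Growth in cyclotomic towers}\label{sec:cyc}
%%%%%%%%%%%%%%%%%%%%%%

We return to the setting of \S \ref{ss:intro_2}.
Let $n \geq 2$ and put $m = n - 1$.
We will apply \S \ref{ss:lower} to the cover
\[
f: Y = X_n \to Z = X_1,
\]
which has degree $N = Q^m$ and Galois group $G = U_P^{(1)}/U_P^{(n)}$.

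\subsection{Local structure}\label{ss:LT}

Write $\cO_P = \F_Q[[\varpi]]$.
We use the Lubin--Tate module whose group law is additive and whose $\cO_P$-action is given by $[\varpi](T) = \varpi T + T^Q$ and $[c](T) = cT$ for $c \in \F_Q$.
Choose $\lambda_1 \neq 0$ with $[\varpi](\lambda_1) = 0$, and $\lambda_2, \lambda_3, \dots$ with $[\varpi](\lambda_{j+1}) = \lambda_j$.
Let $\breve{K}_P$ be the completion of the maximal unramified extension of $K_P$.

By Definition \ref{defn:cyc}(i) and Lubin--Tate theory \cite{LT65}, the completion of $k(X_n)$ at a point above $P$ is $\breve{K}_P(\lambda_n)$.
This field has degree $(Q-1) Q^{n-1}$ over $\breve{K}_P$, and $\lambda_n$ is a uniformizer.
We normalize the reciprocity map so that $u \in \cO_P^{\times}$ acts on $\lambda_n$ as $[u]$.

Fix an $\F_q$-embedding $\F_Q \subset k$.
The $d$ points of $X$ above $P$ correspond to the embeddings $c \mapsto c^{q^i}$ of $\F_Q$ into $k$, where $0 \leq i < d$.
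We say that a point of $X_n$ has {\it type $i$} if it lies above the $i$-th of these points.
There are $N_1/(Q-1)$ points of each type, and $\lambda_1$ has valuation $N$ at each of them.

The polynomial $T^Q + \varpi T - \lambda_{n-1}$ has derivative $\varpi$.
So the different of $X_n \to X_{n-1}$ is the pullback of $P$, which has degree $d N_n$.
By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:Delta}
\frac{g(X_n) - 1}{N_n} - \frac{g(X_{n-1}) - 1}{N_{n-1}} = \frac{d}{2}
\qquad (n \geq 2).
\end{equation}
In the notation of \S \ref{ss:lower}, this and the equality $\chi(\cE) = 1 - g(Y)$ give
\begin{equation}\label{eq:gamma}
\gamma = \frac{N_1 d m}{2} + g(X_1) - 1,
\qquad
\deg \cE = - \frac{N N_1 d m}{2}.
\end{equation}

\subsection{Polynomial functions on the Galois group}\label{ss:poly}

Every element of $G$ has a unique representative $1 + c_1 \varpi + \dots + c_m \varpi^m$ with $c_j \in \F_Q$.
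We regard $c_1, \dots, c_m$ as elements of the ring $\Map(G, k)$, and put
\[
c_{j, b} = c_j^{p^b} \qquad (1 \leq j \leq m, \ b \in \Z/hd\Z).
\]
Let $\cJ$ be the set of arrays $J = (J_{j, b})$ with entries in $\{0, 1, \dots, p-1\}$.
The monomials
\[
c^J = \prod_{j, b} c_{j, b}^{J_{j, b}} \qquad (J \in \cJ)
\]
are the products $c_1^{e_1} \cdots c_m^{e_m}$ with $0 \leq e_j \leq Q - 1$, so they form a basis of $\Map(G, k)$.
This is a digit basis in the sense of \cite{Con00}.
Any monomial in the $c_{j, b}$ is reduced to one of the $c^J$ by repeated use of the rule
\begin{equation}\label{eq:rule}
c_{j, b}^p = c_{j, b+1}.
\end{equation}

\begin{defn}\label{defn:weight}
A {\it weight} is a function $w: \Z/hd\Z \to \R_{>0}$ such that $w(b+1) \leq p\, w(b)$ for all $b$.
For $J \in \cJ$, we put $w(J) = \sum_{j, b} J_{j, b} w(b)$.
For $s \in \R$, let $M_{w, s} \subset \Map(G, k)$ be the span of the $c^J$ with $w(J) \leq s$.
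\end{defn}

These spaces are weighted Reed--Muller codes.
The rule \eqref{eq:rule} never increases the weight of a monomial.
Hence $M_{w, s}$ contains every monomial in the $c_{j, b}$ of weight at most $s$, whether reduced or not.
A translation of $G$ sends $c_{j, b}$ to a $k$-linear combination of $1, c_{1, b}, \dots, c_{j, b}$.
It follows that $M_{w, s}$ is stable under translations.

We use two weights.
The first is the constant weight $1$, whose value on $J$ we denote by $|J|$.
The second is
\[
\delta(b) = \frac{p^{\ol{b}}}{q - 1},
\]
where $\ol{b} \in \{0, \dots, h-1\}$ is the residue of $b$ modulo $h$.
If $J$ is uniformly distributed in $\cJ$, then $\delta(J)$ is a sum of $dm$ independent variables, each uniformly distributed in $\{0, \frac{1}{q-1}, \dots, 1\}$.
In particular, its mean is $dm/2$.

\begin{prop}\label{prop:deg}
The following hold.
\begin{itemize}
\item[(1)]
For each weight $w$ and each $s \in \R$, there is a $k(Z)$-subspace $U \subset k(Y)$ such that
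\[
\dim U = \# \{J \in \cJ \mid w(J) \leq s\},
\qquad
\deg \cE_U \geq - N_1 \sum_{w(J) \leq s} \delta(J).
\]
If $w$ is constant, then $U$ can be taken to be Frobenius-stable.
\item[(2)]
For each $k(Z)$-subspace $U \subset k(Y)$, there is a subset $\Sigma \subset \cJ$ such that
\[
\dim U = \# \Sigma,
\qquad
\deg \cE_U \leq - N_1 \sum_{J \in \Sigma} \delta(J).
\]
\end{itemize}
\end{prop}

\begin{proof}
We regard $f^* \cE$ as a subsheaf of $\cO_Y \otimes_k \Map(G, k)$ by sending $v \otimes v'$ to the function $\sigma \mapsto v\, \sigma(v')$.
The two sheaves agree away from the points above $P$.

Let $y$ be a point of type $i$, and let $R$ be the completed local ring of $Y$ at $y$.
Since $f$ is totally ramified at $y$, the completed stalk of $f^* \cE$ is the $R$-subalgebra of $\Map(G, R)$ generated by the functions $\sigma \mapsto \sigma(v)$ with $v \in R$.
For $1 \leq j \leq m$, it contains the function
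\[
z_j: \sigma \mapsto \sigma(\lambda_{j+1}) - \lambda_{j+1},
\qquad \text{that is,} \qquad
z_j = \lambda_1 c_j^{q^i} + \lambda_2 c_{j-1}^{q^i} + \dots + \lambda_j c_1^{q^i}.
\]
For $b \in \Z/hd\Z$, put $e_i(b) = p^{\beta}$, where $\beta \in \{0, \dots, hd - 1\}$ represents $b - ih$.
Then
\begin{equation}\label{eq:z}
z_{j, b} := z_j^{e_i(b)}
= \lambda_1^{e_i(b)} c_{j, b} + \lambda_2^{e_i(b)} c_{j-1, b} + \dots + \lambda_j^{e_i(b)} c_{1, b}.
\end{equation}
For $J \in \cJ$, we put $z^J = \prod_{j, b} z_{j, b}^{J_{j, b}}$ and $e_i(J) = \sum_{j, b} J_{j, b} e_i(b)$.

Choose a total order on $\{0, \dots, p-1\}^{\Z/hd\Z}$ that refines the componentwise order.
We order $\cJ$ by comparing the rows $(J_{j, b})_b$ at the largest $j$ at which they differ.
This order does not depend on $y$.
We claim that
\begin{equation}\label{eq:tri}
z^J \in \lambda_1^{e_i(J)} c^J + \sum_{J' < J} R\, c^{J'},
\qquad
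z^J \in R \otimes_k M_{w, w(J)}
\end{equation}
for every weight $w$.
To see this, expand $z^J$ by means of \eqref{eq:z}.
Every monomial that occurs has weight $w(J)$, which gives the second assertion.
Taking the first summand of \eqref{eq:z} in every factor gives the term $\lambda_1^{e_i(J)} c^J$.
For any other term, let $j$ be the largest index such that a different summand is taken in some factor $z_{j, b}$.
The exponent of this term agrees with $J$ in the rows of index greater than $j$, and is strictly smaller for the componentwise order in row $j$.
The rule \eqref{eq:rule} changes only the rows of index less than $j$.
This gives the first assertion.

We have $\sum_{i=0}^{d-1} e_i(b) = p^{\ol{b}} (1 + q + \dots + q^{d-1}) = (Q-1) \delta(b)$.
Let $i(y)$ denote the type of $y$.
Summing over the points $y$ above $P$, we obtain
\begin{equation}\label{eq:sum}
\sum_y \ord_y \bigl( \lambda_1^{e_{i(y)}(J)} \bigr)
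= \frac{N_1}{Q-1} \cdot N \sum_{i=0}^{d-1} e_i(J)
= N N_1 \delta(J).
\end{equation}

(1)
Put $M = M_{w, s}$.
Under the isomorphism $k(Y) \otimes_{k(Z)} k(Y) \simeq \Map(G, k(Y))$, the action of $\tau \in G$ on the first factor sends a function $\phi$ to $\sigma \mapsto \tau(\phi(\tau^{-1} \sigma))$.
Since $M$ is stable under translations, this action preserves $k(Y) \otimes_k M$.
By Galois descent, we have $k(Y) \otimes_k M = k(Y) \otimes_{k(Z)} U$, where
\[
U = \{u \in k(Y) \mid \text{the function $\sigma \mapsto \sigma(u)$ lies in $k(Y) \otimes_k M$}\}.
\]
Thus $\dim U = \dim_k M$ and $f^* \cE_U = f^* \cE \cap (\cO_Y \otimes_k M)$.

By \eqref{eq:tri}, the completed stalk of $f^* \cE_U$ at $y$ contains the $z^J$ with $w(J) \leq s$, and these are triangular with respect to the monomial basis of $M$.
Hence \eqref{eq:sum} shows that $f^* \cE_U$ has colength at most $N N_1 \sum_{w(J) \leq s} \delta(J)$ in the trivial bundle $\cO_Y \otimes_k M$.
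The inequality follows because $\deg f^* \cE_U = N \deg \cE_U$.

Finally, $(c^J)^p = c^{J'}$, where $J'$ is obtained from $J$ by shifting the index $b$.
If $w$ is constant, then $w(J') = w(J)$.
In this case $M$ is stable under $p$-th powers, and so is $U$.

(2)
The order on $\cJ$ defines a complete flag in $\Map(G, k)$, and hence a filtration of $f^* \cE$.
Its graded pieces are invertible ideal sheaves $\cL_J \subset \cO_Y$ indexed by $J \in \cJ$.
By \eqref{eq:tri} and \eqref{eq:sum}, we have
\[
\deg \cL_J \geq - N N_1 \delta(J).
\]
The sum of the right hand sides is $-N^2 N_1 dm/2$, which equals $\deg f^* \cE$ by \eqref{eq:gamma}.
So all these inequalities are equalities.
The induced filtration of $f^* \cE_U$ has exactly $\dim U$ nonzero graded pieces, and each is a subsheaf of the corresponding $\cL_J$.
We take $\Sigma$ to be the set of their indices.
\end{proof}

\subsection{Asymptotic formula}\label{ss:proof}

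We need the following consequence of the $L^1$ form of the Berry--Esseen theorem (see \cite[Chapter 4]{CGS11}).
Let $T_l$ be a sum of $l$ independent copies of a fixed bounded random variable with mean zero and variance $v > 0$.
Then
\begin{equation}\label{eq:CLT}
\bE\, T_l^+ = \sqrt{\frac{v l}{2 \pi}} + O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)
We apply \eqref{eq:walk} to the chain $X_n \to \dots \to X_1 \to X$.
Here $\Delta_1$ is independent of $n$, and $\Delta_2 = \dots = \Delta_n = d/2$ by \eqref{eq:Delta}.
The upper bound follows from \eqref{eq:CLT} with $v = d^2/4$.

For the lower bound, let $J$ be uniformly distributed in $\cJ$, and let $s = hdm(p-1)/2$ be the mean of $|J|$.
Let $U$ be the Frobenius-stable subspace given by Proposition \ref{prop:deg}(1) for the constant weight $1$ and this $s$.
By Proposition \ref{prop:lower}(1) and \eqref{eq:gamma}, we have
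\[
a(X_n) \geq N_1 \sum_{|J| \leq s} \left( \frac{dm}{2} - \delta(J) \right) - O(N_n).
\]
The set of arrays with a given value of $|J|$ is stable under all permutations of the entries.
The average of $\delta(b)$ over $b$ is $1/(h(p-1))$.
So the average of $\delta(J)$ over such a set is $|J|/(h(p-1))$.
Since $N_1 \cdot \# \cJ = N_n$, we obtain
\[
\frac{a(X_n)}{N_n} \geq \frac{\bE\, (s - |J|)^+}{h (p-1)} - O(1).
\]
Now \eqref{eq:CLT}, with $l = hdm$ and $v = (p^2 - 1)/12$, gives the lower bound.

(2)
By Proposition \ref{prop:deg}(2), every subspace $U$ satisfies
\[
\ex(U) \leq \sum_{J \in \cJ} (\gamma - N_1 \delta(J))^+.
\]
By Proposition \ref{prop:deg}(1), this bound is attained for $w = \delta$ and $s = \gamma/N_1$.
Hence Proposition \ref{prop:lower}(2) and \eqref{eq:gamma} show that
\[
\frac{a(X_n)}{N_n} = \bE \left( \frac{dm}{2} - \delta(J) \right)^{\!+} + O(1).
\]
We conclude by \eqref{eq:CLT} with $l = dm$ and $v = (q+1)/(12(q-1))$.
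\end{proof}

\begin{eg}\label{eg:two}
Consider the Carlitz tower with $q = 2$ and $P = (t)$.
Then $X_1 = X = \bP^1$, and Proposition \ref{prop:deg} determines the Harder--Narasimhan polygon of $\cE$.
It gives $\cE \simeq \bigoplus_{J \in \cJ} \cO(-|J|)$.
The divisor of $dt$ on $X_n$ is $f^*(m [0] - 2 [\infty])$.
If $m = n - 1$ is even, we therefore have $B_{X_n} \simeq f^* \cO(m/2 - 1)$, and
\[
a(X_n) = \sum_{s=0}^m \binom{m}{s} \left( \frac{m}{2} - s \right)^{\!+} = \frac{m}{4} \binom{m}{m/2},
\qquad
g(X_n) = 2^{m-1} (m-2) + 1.
\]
For $n = 3, 5, 7$, the pairs $(a(X_n), g(X_n))$ are $(1, 1)$, $(6, 17)$ and $(30, 129)$.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%
\section{Notes on other towers}\label{sec:other}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{The criterion for Galois towers}\label{ss:crit}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
Let $D_n$ be the degree of $Y_n \to Y_0$, and put $\Delta_n = \gamma_n - \gamma_{n-1}$.
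We have $g(Y_n) \sim \gamma_n D_n$.
The condition $\gamma_{n+1}/\gamma_n \to 1$ is equivalent to $\Delta_n = o(\gamma_n)$.

Suppose that $\Delta_n = o(\gamma_n)$.
Since $\gamma_n$ is nondecreasing and tends to infinity, we have $\max_{i \leq n} \Delta_i = o(\gamma_n)$.
Hence
\[
\sum_{i=1}^n \Delta_i^2 \leq (\gamma_n - \gamma_0) \max_{i \leq n} \Delta_i = o(\gamma_n^2),
\]
and Theorem \ref{thm:l2} gives $a(Y_n) = o(g(Y_n))$.

For the converse, we apply Proposition \ref{prop:lower}(1) to the cover $Y_n \to Y_0$ and the Frobenius-stable subspace $U = k(Y_{n-1})$.
We have $\chi(\cE_U) = -\gamma_{n-1} D_{n-1}$, so $\ex(U) = \Delta_n D_{n-1} + O(D_n)$.
Therefore
\[
\frac{a(Y_n)}{\gamma_n D_n} \geq \frac{D_{n-1}}{D_n} \cdot \frac{\Delta_n}{\gamma_n} - O(1/\gamma_n).
\]
Since $D_n/D_{n-1}$ is bounded, $a(Y_n) = o(g(Y_n))$ forces $\Delta_n = o(\gamma_n)$.
\end{proof}

\subsection{Towers of higher rank}\label{ss:rank}

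For a positive integer $i$ prime to $p$, the Artin--Schreier--Witt equation
\[
F(\mathbf{y}) - \mathbf{y} = (x^i, 0, 0, \dots)
\]
defines a $\Z_p$-tower over $\bP^1$ that is ramified only at infinity.
Its characters of order $p^j$, for $j \geq 1$, have Swan conductor $i p^{j-1}$ (see \cite{KW18}).
These are the simplest towers covered by the conjecture \eqref{eq:BC}.
Their composita behave differently.

\begin{prop}\label{prop:rank}
Let $i_1 < \dots < i_r$ be the first $r$ positive integers prime to $p$, and let $Y_n$ be the compositum of the $n$-th layers of the corresponding towers.
Then $Y_n \to \bP^1$ has Galois group $(\Z/p^n\Z)^r$, and
\[
\limsup_{n \to \infty} \frac{a(Y_n)}{g(Y_n)} \leq \frac{p-1}{\sqrt{r}}.
\]
In particular, \eqref{eq:BC} fails for this $\Z_p^r$-tower if $r > 4 p^2$.
\end{prop}

\begin{proof}
The integers $i_s p^j$ with $1 \leq s \leq r$ and $0 \leq j < n$ are distinct.
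We list them as $u_1 < \dots < u_{rn}$, and put $u_0 = -1$.
Since they are distinct, the Swan conductor of a product of characters, one from each tower, is the largest of the Swan conductors of the factors.
This determines the Galois group.
It also shows that, for $1 \leq l \leq rn$, the characters of Swan conductor at most $u_l$ form a group of order $p^l$.

These groups define a chain of covers from $Y_n$ to $\bP^1$.
Let $\gamma_l$ and $\Delta_l$ be its invariants as in Theorem \ref{thm:l2}.
The conductor-discriminant formula gives
\[
2 (\gamma_l + 1) = \left( 1 - \frac{1}{p} \right) \sum_{j=1}^l p^{j-l} (u_j + 1),
\qquad
2 \Delta_l = \left( 1 - \frac{1}{p} \right) \sum_{j=1}^l p^{j-l} (u_j - u_{j-1}).
\]
The list $(u_j)_j$ contains $i_1 p^{n-1}, \dots, i_r p^{n-1}$ and ends with the last of these.
Since $i_1 = 1$ and $i_{s+1} - i_s \leq 2$, we have $u_j - u_{j-1} \leq 2 p^{n-1}$.
It follows that $\Delta_l \leq p^{n-1}$ for all $l$, while $\gamma_{rn} + 1 \geq r p^{n-1}/4$.
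Hence
\[
\sum_{l=1}^{rn} \Delta_l^2 \leq p^{n-1} (\gamma_{rn} + 1) \leq \frac{4}{r} (\gamma_{rn} + 1)^2.
\]
Now Theorem \ref{thm:l2} gives $a(Y_n) \leq (p-1) p^{rn} (\gamma_{rn} + 1)/\sqrt{r}$.
The proposition follows because $g(Y_n) = p^{rn} \gamma_{rn} + 1$ and $\gamma_{rn} \to \infty$.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%
\section{Harder--Narasimhan filtrations}\label{sec:HN}
%%%%%%%%%%%%%%%%%%%%%%

Lemma \ref{lem:HN} restates well-known properties of the filtration of Harder--Narasimhan \cite{HN75} and of the associated polygon \cite{Sha77}.
We give the proof in the form that we use.

\begin{proof}[Proof of Lemma \ref{lem:HN}]
We first show that, for every $t \in \R$,
\begin{equation}\label{eq:max}
\rank V \cdot \bE\, (\xi(V) - t)^+ = \max_{W \subset V} \left( \frac{\chi(W)}{N_Y} - t \rank W \right).
\end{equation}
A subsheaf $W \subset V$ induces a subsheaf $W_j$ of each Harder--Narasimhan graded piece $V_j$.
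Since $V_j$ is semistable, we have
\[
\frac{\chi(W_j)}{N_Y} - t \rank W_j \leq (\nu(V_j) - t)^+ \rank V_j.
\]
Summing over $j$ bounds the right hand side of \eqref{eq:max} by the left hand side.
Equality holds for the step of the filtration that consists of the pieces with $\nu(V_j) > t$.

(1)
A subsheaf of $V$ also induces subsheaves of the $V'_j$, so \eqref{eq:max} gives the inequality for $\varphi(x) = (x - t)^+$.
For an affine function $\varphi$, it is an equality by the additivity of $\chi$ and of the rank.
On a finite subset of $\R$, every convex function is the sum of an affine function and a nonnegative linear combination of functions $(x - t)^+$.
This proves the assertion.

(2)
The equality is \eqref{eq:max} with $t = 0$, and the first inequality holds because $\chi(W) \leq h^0(W) \leq h^0(V)$.
For the second inequality, we may assume that $V$ is semistable, since $h^0$ is subadditive.
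If $\mu(V) < 0$, then $h^0(V) = 0$.
Otherwise, choose an effective divisor $E$ of degree $\lfloor \mu(V) \rfloor + 1$.
Then $V(-E)$ has no nonzero sections, so
\[
h^0(V) \leq \rank V \cdot (\mu(V) + 1) = \rank V \cdot (\nu(V) + g(Y_0)).
\]

(3)
A destabilizing subsheaf remains destabilizing after a finite pullback, so we may pass to the Galois closure.
For a Galois cover, the maximal destabilizing subbundle of the pullback is Galois-stable by uniqueness.
Its generic fiber therefore descends, and so it is the pullback of a subbundle.
If the original bundle is semistable, this subbundle cannot have larger slope.
\end{proof}

\end{document}
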